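\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Om}[1]{\Omega_{\mathrm{#1}}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\step}[1]{\par\smallskip\textbf{Step #1:}}

\begin{document}

\title[Short proofs for geometric features of spectra]{Short proofs of the SCI classifications of geometric features of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbrook located a range of geometric features of spectra in the Solvability Complexity Index (SCI) hierarchy: spectral radii, capacity, polynomial operator norms, the essential numerical range, spectral pollution, Lebesgue measure and fractal dimensions. We give a short, self-contained proof of these classifications. The upper bounds come from counting quantifiers. The lower bounds come from one block diagonal construction, which writes an arbitrary Borel set of a given level into the spectrum. A single parameter $s\in\{1,2\}$ accounts for the information available to the algorithm. The classification of $\|p(A)\|$ turns out to be false as stated in two cases. We identify these exactly and supply the correct statement.
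\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the answer, due to Colbrook \cite{Col}, to the following question:

\begin{quote}
\textit{How many successive limits does it take to recover the size and shape of the spectrum of a bounded operator on $l^2(\mathbb N)$ from the entries of its matrix?}
\end{quote}

\noindent The answer depends on the feature sought, the class of operators and the readable information, and it ranges from one limit to four.

\subsubsection*{\textbf{The problems addressed in this paper:}}
We treat every case of the classification theorems of \cite{Col} (Theorems 3.3, 3.6, 3.7, 3.10, 3.13, 3.14, 3.16 and 3.18 there), together with its theorem on combinatorial problems (Theorem 5.19). Table \ref{tab} summarises the spectral results. Lower bounds hold for general algorithms and upper bounds for arithmetic ones, as in \cite{Col}. The only statements we do not recover are two cases of \cite[Theorem 3.7]{Col}, which we disprove in Theorem \ref{thm:poly}. Our towers work by exhaustive search, so they do not replace the practical routines of \cite{Col}.

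\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
\textbf{Problem}&\textbf{Sharp classification}&\textbf{Theorem}\\
\hline\hline
Spectral radius&$\Sigma_1$, $\Sigma_s$ or $\Pi_{s+1}$, by class&\ref{thm:rad}\\
Essential spectral radius&$\Pi_2$ or $\Pi_{s+1}$, by class&\ref{thm:rad}\\
Capacity&$\Pi_{s+1}$&\ref{thm:rad}\\
Polynomial operator norms&$\Sigma_s$, with two exceptions&\ref{thm:poly}\\
Essential numerical range&$\Pi_2$&\ref{thm:poll}\\
Can spectral pollution occur on a set?&$\Sigma_3$&\ref{thm:poll}\\
Measure of the pseudospectrum&$\Sigma_s$&\ref{thm:leb}\\
Measure of the spectrum&$\Pi_{s+1}$&\ref{thm:leb}\\
Is the spectrum Lebesgue null?&$\Pi_{s+2}$&\ref{thm:leb}\\
Box-counting dimension&$\Pi_{s+1}$&\ref{thm:dim}\\
Hausdorff dimension&$\Sigma_{s+2}$&\ref{thm:dim}\\
\hline
\end{tabular}
\medskip
\caption{The classifications. Here $s=1$ if the operator is diagonal, its dispersion is known, or $A^*A$ and $AA^*$ can be read. Otherwise $s=2$.}
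\label{tab}
\end{table}

\subsubsection*{\textbf{What is simplified:}}
In \cite{Col} each feature has its own tower and convergence analysis, and several towers are built on those of \cite{BCHNS,CRH}. The lower bounds combine adversary arguments with an equivalence between the SCI and Baire hierarchies, the Lebesgue--Hausdorff--Banach theorem, Wadge's theorem and the completeness of particular Borel sets. We need none of this. Two observations take its place.
\begin{itemize}
\item[(i)] The statement ``$\Sp(A)$ lies in the interior of $V$'' has $s+1$ quantifiers. Spectral radii, capacity, measure and Hausdorff dimension are all expressed through this statement, so their towers can be read off from their definitions.
\item[(ii)] A matrix block can be switched on when an event is observed. If only the entries of $A$ are readable, it can also be cancelled later by dilating it. Thus blocks can be made to appear on arbitrary Borel sets of level $s$, and taking intersections and unions gives levels $s+1$ and $s+2$.
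\end{itemize}
Both observations treat $s=1$ and $s=2$ together. Beyond them, we use only textbook operator theory and measure theory.

\subsubsection*{\textbf{Earlier work:}}
The SCI hierarchy, and the approximation of resolvent norms by smallest singular values, come from Hansen \cite{Han} and Ben-Artzi et al.\ \cite{BCHNS}. Colbrook, Embree and Fillman \cite{CEF} later unified the algorithms for spectral size in the self-adjoint case by means of interval covers. Counting quantifiers is the classical Tarski--Kuratowski method \cite{Rog}. Neumann and Pauly \cite{NP} relate the SCI to computable analysis, and Colbrook and Coote \cite{CC} obtain spectral lower bounds from the arithmetical hierarchy. For yes/no problems, Lemmas \ref{lem:tower} and \ref{lem:hard} are essentially Sorg's calibration of alternating predicates \cite{Sorg}, and we claim no novelty for them. The descriptive complexity of dimensions of compact sets is studied in \cite{MM,MV}.

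From \cite{Col} we borrow the idea of hiding a diagonal entry in a $2\times2$ block, the use of Jordan blocks and of a nearly normal $2\times 2$ matrix, and the tower for the essential numerical range. What is added here is the reduction of the whole classification to Lemmas \ref{lem:basic} and \ref{lem:code}, and the corrections. The corrections refer to the arXiv text of \cite{Col}; we have not compared them with the monograph \cite{Book}.

\subsubsection*{\textbf{Outline of paper:}}
Definitions are in \S\ref{sec:def} and the results in \S\ref{sec:main}. The tools are developed in \S\ref{sec:tools} and applied in \S\ref{sec:rad}--\S\ref{sec:dim}.

\section{The SCI Hierarchy and Preliminary Definitions}\label{sec:def}

\subsection{Towers of algorithms}
A computational problem $\{\Xi,\Omega,\Lambda\}$ consists of a map $\Xi$ from $\Omega$ to a metric space and a set $\Lambda$ of functions on $\Omega$, called evaluations. A \emph{general algorithm} $\Gamma$ reads finitely many evaluations of each input $A$, and gives the same output on every input that agrees with $A$ on those evaluations. A \emph{tower of height $k$} is a family of general algorithms such that
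\[
\Xi(A)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(A)\qquad(A\in\Omega).
\]
We write $\Gamma_{n_k}(A)$ for the result of the first $k-1$ limits. The tower is \emph{arithmetic} if a single machine computes it from the indices and the evaluations by finitely many arithmetic operations and comparisons. The superscripts $G$ and $A$ indicate general and arithmetic towers.

A problem lies in $\Delta_{k+1}$ if it has a tower of height $k\ge1$, and in $\Delta_1$ if it has a tower of height one with error at most $2^{-n_1}$. It lies in $\Sigma_k$ (respectively $\Pi_k$) if it has a tower of height $k$ in which $\Gamma_{n_k}(A)$ increases (respectively decreases) to $\Xi(A)$. Here ``Yes'' is $1$ and ``No'' is $0$, and compact sets carry the Hausdorff metric and are ordered by inclusion. We call a problem \emph{sharply $\Sigma_k$} if
\[
\Delta_k^G\not\owns\{\Xi,\Omega,\Lambda\}\in\Sigma_k^A,
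\]
and define \emph{sharply $\Pi_k$} in the same way.

\subsection{Evaluation sets and classes of operators}
The set $\Lambda_1$ consists of the matrix entries of $A$, and $\Lambda_2$ of those of $A$, $A^*A$ and $AA^*$. Let $P_n$ be the projection onto the first $n$ coordinates, and put $\gamma(z;A)=\|(A-z)^{-1}\|^{-1}$, with value $0$ on $\Sp(A)$. This function is $1$-Lipschitz in $z$, tends to infinity with $|z|$, and vanishes exactly on $\Sp(A)$. It is at most $\dist(z,\Sp(A))$, with equality for normal $A$.

The classes $\Om B\supset\Om N\supset\Om{SA}\supset\Om D$ consist of the bounded, normal, self-adjoint and real diagonal operators. An input from $\Omega_f$ is a bounded operator supplied with readable \emph{dispersion data}: integers $f(n)\ge n+1$ and any null sequence of rationals $c_n$ such that
\[
\max\{\|(I-P_{f(n)})AP_n\|,\ \|P_nA(I-P_{f(n)})\|\}\le c_n .
\]
Let $g$ be a fixed continuous, strictly increasing bijection of $[0,\infty)$, readable at rational points. Then $\Omega_g$ consists of the bounded operators with $g(\dist(z,\Sp(A)))\le\gamma(z;A)$ for all $z$. This class is empty unless $g(x)\le x$ for all $x$, which we assume. Hence $\Om N\subset\Omega_g$.

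Throughout, $\Lambda$ is $\Lambda_1$ or $\Lambda_2$, and $\Omega$ is one of
\[
\underbrace{\Om D,\quad \Om{SA},\quad \Omega_f\cap\Om{SA}}_{\F=\mathbb R},\qquad\quad
\underbrace{\Om N,\quad\Omega_g,\quad\Om B,\quad\Omega_f,\quad\Omega_f\cap\Omega_g}_{\F=\mathbb C}.
\]
Lebesgue measure is taken in the indicated field $\F$. We set
\[
s=\begin{cases}1,&\text{if $\Lambda=\Lambda_2$, or $\Omega=\Om D$, or dispersion data are supplied},\\2,&\text{otherwise.}\end{cases}
\]
Fixed parameters of a problem, such as $\epsilon$ or the coefficients of a polynomial, are readable.

\section{Main Results: Classifying Geometric Features of Spectra}\label{sec:main}

\subsection{Spectral radii and capacity}
Let $r(A)$ be the spectral radius. Let $\ress(A)$ be the largest modulus of a point of $\bigcap_K\Sp(A+K)$, where $K$ runs over the compact operators. Let $\capa(A)=\inf_p\|p(A)\|^{1/\deg p}$, where $p$ runs over the non-constant monic polynomials.

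\begin{theorem}\label{thm:rad}
\begin{itemize}
\item[(i)] The spectral radius is sharply $\Sigma_1$ on $\Om D$, $\Om N$ and $\Omega_f\cap\Omega_g$, and sharply $\Pi_{s+1}$ on $\Omega_f$ and $\Om B$. It is sharply $\Sigma_s$ on $\Omega_g$ if $g(x)\le(1-\delta)x$ for some $\delta\in(0,1)$.
\item[(ii)] The essential spectral radius is sharply $\Pi_2$ on $\Om D$ and $\Om N$, and sharply $\Pi_{s+1}$ on $\Omega_f$ and $\Om B$.
\item[(iii)] The capacity is sharply $\Pi_{s+1}$ on every class.
\end{itemize}
\end{theorem}

\subsection{Polynomial operator norms}
The next result is stated in \cite[Theorem 3.7]{Col} without the exceptions.

\begin{theorem}\label{thm:poly}
Fix a polynomial $p$ of degree $d\ge2$. On $\Om D$, $\Om N$, $\Omega_g$, $\Omega_f$ and $\Om B$, the problem of computing $\|p(A)\|$ is sharply $\Sigma_s$, with exactly two exceptions.
\begin{itemize}
\item[(a)] If $p(z)=c(z-\alpha)^d$, the problem on $\Om N$ with $\Lambda_1$ is sharply $\Sigma_1$.
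\item[(b)] If $d\ge3$, the problem on $\Omega_f$, and on $\Om B$ with $\Lambda_2$, lies in $\Delta_2^A$ but not in $\Sigma_1^G$. It becomes sharply $\Sigma_1$ when an upper bound for $\|A\|$ is supplied.
\end{itemize}
\end{theorem}

\subsection{Essential numerical range and spectral pollution}
Let $W(A)$ be the numerical range and $W_e(A)=\bigcap_K\overline{W(A+K)}$, with $K$ compact. Let $U\subset\F$ be a non-empty open set, given as a readable sequence of open balls $U_m$ with rational centres and rational or infinite radii. The \emph{pollution problem} asks whether $\overline U$ meets $W_e(A)\setminus\Sp(A)$.

\begin{theorem}\label{thm:poll}
On every class, computing $W_e(A)$ is sharply $\Pi_2$ and the pollution problem is sharply $\Sigma_3$. The latter remains true when $U$ is any fixed ball or $U=\F$.
\end{theorem}

\subsection{Lebesgue measure}

\begin{theorem}\label{thm:leb}
On every class, computing $\Leb(\Sp(A))$ is sharply $\Pi_{s+1}$, and deciding whether it is zero is sharply $\Pi_{s+2}$. For each $\epsilon>0$, computing $\Leb\{z\in\F:\gamma(z;A)<\epsilon\}$ is sharply $\Sigma_s$.
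\end{theorem}

\subsection{Fractal dimensions}

\begin{theorem}\label{thm:dim}
On $\Om D$, $\Om{SA}$ and $\Omega_f\cap\Om{SA}$, the Hausdorff dimension of the spectrum is sharply $\Sigma_{s+2}$ and its upper box-counting dimension is sharply $\Pi_{s+1}$. The latter remains true on the subclasses where the box-counting dimension exists.
\end{theorem}

\section{Mathematical Preliminaries: Quantifiers, Borel Sets and Combinatorial Problems}\label{sec:tools}

\subsection{Upper bounds from quantifiers}
A \emph{test} is a condition on the input and on finitely many rational parameters that one arithmetic algorithm decides. A condition is $\exists_k$ if it is equivalent to
\[
\exists m_k\ \forall m_{k-1}\ \exists m_{k-2}\cdots\ [\text{test}]\qquad(k\text{ alternating quantifiers over }\mathbb N),
\]
and $\forall_k$ if its negation is $\exists_k$. By coding, the variables may range over any finite rational data. By the usual prenex rules, the $\exists_k$ conditions include the $\exists_{k-1}$ and $\forall_{k-1}$ conditions. They are closed under existential quantification and under finite conjunctions and disjunctions, including those whose length is a parameter.

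Let $\V$ be the set of finitely supported vectors with entries in $\mathbb Q+i\mathbb Q$, and let $\V_1=\{v_1,v_2,\dots\}$ be its unit vectors, which are dense in the unit sphere. The letters $q,t,\eta,\rho$ denote positive rationals when they are quantified. Note that
\begin{equation}\label{eq:b}
b_n(A):=\max_{j\le n}\|P_nAv_j\|^2\ \uparrow\ \|A\|^2 .
\end{equation}

\begin{lemma}\label{lem:tower}
A yes/no problem that is $\exists_k$ lies in $\Sigma_k^A$, and one that is $\forall_k$ lies in $\Pi_k^A$. For $\Xi:\Omega\to[0,\infty)$ and a rational parameter $q>0$:
\begin{itemize}
\item[(a)] if ``$\Xi(A)>q$'' is $\exists_k$, the problem lies in $\Sigma_k^A$;
\item[(b)] if ``$\Xi(A)<q$'' is $\exists_k$, $k\ge2$ and $\Xi(A)\le4+4\|A\|^2$, the problem lies in $\Pi_k^A$.
\end{itemize}
\end{lemma}

\begin{proof}
Restrict each quantifier to $m_j\le n_j$. This gives a test. The outer variables take finitely many values, so for large $n_1$ the restriction on $m_1$ no longer affects the truth value. The same then holds for $n_2$, and so on. What remains after $k-1$ limits is monotone in $n_k$ and eventually correct. This proves the first assertion.

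Enumerate the positive rationals as $q_j$, and accept $q_j$ if $j\le n_k$ and the restricted formula holds for it. In (a), output the largest of $0$ and the accepted numbers. In (b), output the smallest of $4+4b_{n_1}(A)$ and the accepted numbers. After $k-1$ limits, the accepted set increases with $n_k$ and exhausts the positive rationals below $\Xi(A)$ in (a), or above it in (b).
\end{proof}

The bound $\Xi(A)\le 4+4\|A\|^2$ is evident in each application of (b) below.

\begin{lemma}\label{lem:basic}
Let the parameters be $x,y\in\V$, $z\in\mathbb Q+i\mathbb Q$, a matrix $K$ with finitely many non-zero entries, all in $\mathbb Q+i\mathbb Q$, and a rational $t>0$.
\begin{itemize}
\item[(a)] ``$\|Ax-y\|>t$'' is $\exists_1$ and ``$\|Ax-y\|<t$'' is $\exists_s$. The same holds for $A^*$.
\item[(b)] ``$\gamma(z;A+K)<t$'' is $\exists_s$.
\item[(c)] Let $V\subset\mathbb C$ be a closed set, described by rational parameters, for which membership of rational points is a test. Then ``$\Sp(A+K)\subset\operatorname{int}V$'' is $\exists_{s+1}$. For self-adjoint $A$ and $K=0$, one may replace $\mathbb C$ by $\mathbb R$.
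\end{itemize}
\end{lemma}

By inserting a rational threshold, (b) extends to any real $t$ that the algorithm can compute exactly.

\begin{proof}
(a) The numbers $\|P_m(Ax-y)\|^2$ are computable from $\Lambda_1$ and increase to $\|Ax-y\|^2$. So the first condition is $\exists_1$. The second reads $\exists t'<t\ \forall m\ \|P_m(Ax-y)\|\le t'$, which is $\exists_2$. With $\Lambda_2$, the number $\|Ax-y\|^2$ is computable exactly. With dispersion data (for $\Om D$ take $f(n)=n+1$, $c_n=0$), it is the infimum of
\[
\|P_{f(n)}(Ax-y)\|^2+c_n^2\|x\|^2
\]
over those $n$ with $x,y\in\operatorname{ran}P_n$. In both cases the second condition is $\exists_1$. The argument for $A^*$ is identical.

(b) An operator is invertible exactly when it and its adjoint are bounded below, and then both best lower bounds equal the reciprocal of the norm of the inverse. Hence
\begin{equation}\label{eq:gamma}
\gamma(z;T)=\inf_j\,\min\{\|(T-z)v_j\|,\ \|(T-z)^*v_j\|\}.
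\end{equation}
Take $T=A+K$ and apply (a), noting that $(z-K)v_j$ and $(z-K)^*v_j$ lie in $\V$.

(c) The inclusion says that $\gamma(\cdot\,;A+K)$ has no zero on the closure of the open set $V^c$. Since $\gamma$ is continuous and tends to infinity, this means
\[
\exists t\ \ \forall\text{ rational }z\notin V:\quad\gamma(z;A+K)\ge t.\qedhere
\]
\end{proof}

\subsection{Lower bounds from Borel sets}
Let $\mathcal X=\{0,1\}^{\mathbb N}$. The class $\bS_1$ consists of its open sets, each of which is a countable disjoint union of clopen sets. The class $\bP_k$ consists of the complements of $\bS_k$ sets, and $\bS_{k+1}$ of the countable unions of $\bP_k$ sets. These classes are closed under finite unions and intersections. In particular, every $\bP_{k+1}$ set is a \emph{decreasing} intersection of $\bS_k$ sets.

A family of inputs $(A(a))_{a\in\mathcal X}$ is \emph{local} if each evaluation of $A(a)$ is a locally constant function of $a$. A real-valued problem is \emph{$k$-hard} if for every $S\in\bS_k$ there are a local family and a real number that strictly separates the values of $\Xi(A(a))$ on $S$ from its values off $S$. It is equivalent to require this for every $S\in\bP_k$.

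\begin{lemma}\label{lem:hard}
A $k$-hard problem is not in $\Delta_k^G$.
\end{lemma}

\begin{proof}
First we recall the diagonal proof that $\bS_k\ne\bP_k$ \cite[\S22]{Kec}. List the clopen sets as $C_1,C_2,\dots$, regard $b\in\mathcal X$ as an array indexed by $\mathbb N^k$, and put
\[
S_b=\{a:\ \cdots\exists m_3\ \forall m_2\ \exists m_1\ [\,b_{m_k,\dots,m_1}=1\text{ and }a\in C_{m_1}]\},
\]
with $k$ alternating quantifiers. The sets $S_b$ exhaust one of the classes $\bS_k$, $\bP_k$. The set $\{a:a\in S_a\}$ belongs to that class, because the bracket is clopen in $a$ when $b=a$. Its complement differs from each $S_b$ at the point $b$. Hence there is a set $S\in\bS_k\setminus\bP_k$.

Take a local family for $S$, and suppose that the problem is in $\Delta_k^G$. Along this family every general algorithm is locally constant. So $h(a)=\Xi(A(a))$ is continuous if $k=1$, being a uniform limit, and is a $(k-1)$-fold iterated limit of continuous functions if $k>1$. Induction on $k$, using
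\[
\{\lim_n h_n>\tau\}=\bigcup_{\tau<\sigma\in\mathbb Q}\ \bigcup_N\ \bigcap_{n\ge N}\{h_n\ge\sigma\}
\]
and its mirror image, shows that $\{h>\tau\}$ and $\{h<\tau\}$ lie in $\bS_k$ for all real $\tau$. For a separating $\tau$, these sets are $S$ and its complement, a contradiction.
\end{proof}

\begin{lemma}\label{lem:code}
Let $S_1,S_2,\dots\in\bS_s$, and let $T_1,T_2,\dots$ be square matrices with uniformly bounded norms. If $s=1$, suppose that they are tridiagonal. If $s=2$, suppose that each $T_n$ is the upper left corner of a larger square matrix $B_n$, and that the $B_n$ are uniformly bounded. Then there is a local family such that, after a permutation of the basis, $A(a)$ is a direct sum of
\begin{itemize}
\item an infinite-dimensional zero block;
\item copies of $T_n$, present if and only if $a\in S_n$;
\item if $s=2$, some copies of the $B_n$.
\end{itemize}
If $s=1$, then $A(a)$ is tridiagonal and has at most one block for each $n$.
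\end{lemma}

\begin{proof}
Let $s=1$. Partition $S_n$ into clopen sets $C_{n,m}$, $m\in\mathbb N$, some possibly empty, and put
\[
A(a)=\bigoplus_{n,m}\mathbf 1_{C_{n,m}}(a)\,T_n .
\]
This is tridiagonal with locally constant entries. So the entries of $A^*A$ and $AA^*$ are locally constant too, and $c_n=0$ is a valid dispersion bound for every $f$.

Let $s=2$. Write $S_n=\bigcup_lF_{n,l}$ with $F_{n,l}$ closed. Fix $n$ and $l$, partition the complement of $F_{n,l}$ into clopen sets, and let $\chi_1,\chi_2,\dots$ be their indicator functions. With $B_n=\left(\begin{smallmatrix}T_n&X\\Y&Z\end{smallmatrix}\right)$, put
\[
G_{n,l}=\begin{pmatrix}
T_n&\chi_1X&\chi_2X&\cdots\\
\chi_1Y&\chi_1Z&0&\cdots\\
\chi_2Y&0&\chi_2Z&\\
\vdots&\vdots&&\ddots
\end{pmatrix}.
\]
If $a\in F_{n,l}$, then $G_{n,l}(a)=T_n\oplus0$. Otherwise exactly one $\chi_m(a)$ is non-zero, and $G_{n,l}(a)$ is $B_n\oplus0$ up to a permutation. Take $A(a)=\bigoplus_{n,l}G_{n,l}(a)$, in a fixed ordering of the basis. Its entries are locally constant.
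\end{proof}

\subsection{Four standard families}
Apply Lemma \ref{lem:code} to scalars $T_n=z_n=\lambda_n\omega_n$, where $0\le\lambda_n\le1$, $|\omega_n|=1$, and $\omega_n=1$ if $z_n\ge0$. For $s=2$ use
\[
B_n=\omega_n\begin{pmatrix}\lambda_n&\sqrt{\lambda_n(1-\lambda_n)}\\\sqrt{\lambda_n(1-\lambda_n)}&1-\lambda_n\end{pmatrix},
\]
which is $\omega_n$ times an orthogonal projection. Then $A(a)$ is a normal contraction. It is diagonal if $s=1$, and self-adjoint if all $z_n\ge0$. Its spectrum is the closure of $\{0\}\cup\{z_n:a\in S_n\}$ together with, if $s=2$, some of the $\omega_n$.

Let $\mathbb B$ be $[0,1]$ or the closed unit disc. Call a set \emph{thin} if it is finite in the first case, or lies in finitely many circles in the second. We obtain the following local families.
\begin{itemize}
\item[(F0)] \emph{For $S\in\bP_2$: diagonal projections $\pi(a)$, with infinite-dimensional kernel, whose rank is infinite exactly when $a\in S$.} Use the case $s=1$, with $S_n\downarrow S$ and $z_n=1$.
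\item[(F1)] \emph{For $S\in\bS_s$ and $z\in(0,1)$: self-adjoint operators with $0\in\Sp(A(a))\subset\{0,z,1\}$, and $z\in\Sp(A(a))$ exactly when $a\in S$. If $s=1$, the point $1$ does not occur.} Use $S_n=S$ and $z_n=z$.
\item[(F2)] \emph{For $S\in\bP_{s+1}$: operators whose spectrum is $\mathbb B$ on $S$ and thin off $S$.} Use $S_n\downarrow S$ and $(z_n)$ dense in $\mathbb B$. A point outside $S$ lies in only finitely many $S_n$.
\item[(F3)] \emph{For $S\in\bS_{s+2}$: operators whose spectrum contains a scaled copy of $\mathbb B$ on $S$, and is a countable union of thin sets off $S$.} Write $S=\bigcup_mS^m$ with $S^m\in\bP_{s+1}$, let $A_m$ be the family (F2) for $S^m$, and take $\bigoplus_m2^{-m}A_m(a)$.
\end{itemize}
These families lie in each of our classes $\Omega$, provided $\mathbb B=[0,1]$ when $\F=\mathbb R$. Those built with $s=1$ are local for either evaluation set.

\subsection{Combinatorial problems high in the hierarchy}
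For an infinite matrix of zeros and ones, let $\mathsf P$ assert that some column has infinitely many ones. Let $\mathsf Q$ assert that all but finitely many columns do. For $k\ge2$ and $\mathsf R\in\{\mathsf P,\mathsf Q\}$, the problem $\Xi_{k,\mathsf R}$ reads the entries of a $0$--$1$ array indexed by $\mathbb N^k$ and decides whether
\[
\cdots\exists m_{k-3}\ \forall m_{k-2}:\quad \mathsf R\text{ holds for the slice with first indices }m_1,\dots,m_{k-2}.
\]
There are $k-2$ alternating quantifiers.

\begin{theorem}
With outputs in $\{0,1\}$ or in $[0,1]$, we have $\Delta^G_{k+1}\not\owns\Xi_{k,\mathsf R}\in\Delta^A_{k+2}$.
\end{theorem}

\begin{proof}
Both $\mathsf P$ and $\mathsf Q$ are $\exists_3$, so Lemma \ref{lem:tower} gives the upper bound. For the lower bound, we first encode an arbitrary $S\in\bS_3$. By (F0), any $\bP_2$ set is represented by a column with locally constant entries, which has infinitely many ones exactly on that set.

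For $\mathsf P$, write $S$ as a countable union of $\bP_2$ sets and use one column for each. For $\mathsf Q$, write $S^c$ as a decreasing intersection of sets $S_n=\bigcup_lF_{n,l}$ with $F_{n,l}$ closed. The sets $D_{n,l}=F_{n,l}\setminus\bigcup_{l'<l}F_{n,l'}$ lie in $\bS_2$ and partition $S_n$. So $a\in S$ exactly when $a$ lies in only finitely many $D_{n,l}$. Use one column for each $D_{n,l}^c$.

Every set in $\bS_{k+1}$ (for even $k$) or $\bP_{k+1}$ (for odd $k$) arises by applying the displayed quantifiers to $\bS_3$ sets. Encoding each of those in its own slice shows that $\Xi_{k,\mathsf R}$ is $(k+1)$-hard.
\end{proof}

From now on, each upper bound is a quantifier count, to which Lemma \ref{lem:tower} applies. Each lower bound is a hard family, to which Lemma \ref{lem:hard} applies.

\section{Proofs Concerning Spectral Radii and Capacity}\label{sec:rad}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
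\step1 \emph{Upper bounds for $r$.} The condition $r(A)<q$ says that $\Sp(A)\subset\operatorname{int}\{|z|\le q\}$, so it is $\exists_{s+1}$. For normal $A$ we have $r(A)=\|A\|$, and $\|A\|>q$ means $\exists j\ \|Av_j\|>q$, which is $\exists_1$. For $A\in\Omega_g$,
\[
r(A)>q\iff\exists\rho\ \exists\text{ rational }z:\quad|z|>q+\rho\ \text{ and }\ \gamma(z;A)<g(\rho),
\]
which is $\exists_s$. Indeed, the last inequality forces $\dist(z,\Sp(A))<\rho$. Conversely, take $\rho$ small and $z$ close to a spectral point of modulus greater than $q$.

\step2 \emph{Upper bounds for $\ress$.} With $K$ ranging over finite rational matrices, we claim that
\[
\ress(A)=\inf_Kr(A+K),\qquad\text{and}\qquad\ress(A)=\inf_K\|A+K\|\ \text{ if $A$ is normal}.
\]
The inequalities $\le$ hold by definition. Let $q>\ress(A)$. Since $A-z$ is Fredholm for $|z|>\ress(A)$ and invertible for large $|z|$, the analytic Fredholm theorem shows that $\Sp(A)\cap\{|z|\ge q\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. Their Riesz projection $Q$ has finite rank, and $r(A-AQ)<q$. If $A$ is normal then so is $A-AQ$, and hence $\|A-AQ\|<q$. As $r$ is upper semicontinuous, these inequalities survive when $-AQ$ is replaced by a nearby $K$. This proves the claim.

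Thus $\ress(A)<q$ is $\exists_{s+1}$ by Lemma \ref{lem:basic}(c). For normal $A$ it reads $\exists K\ \exists t<q\ \forall j\ \|(A+K)v_j\|\le t$, which is $\exists_2$.

\step3 \emph{Lower bounds for $r$ and $\ress$.} On every class, (F1) with $s=1$ shows that $r$ is $1$-hard, and (F0) shows that $\ress$ is $2$-hard.

For $\Omega_f$ and $\Om B$, let $S_n\downarrow S\in\bP_{s+1}$, and let $J_n$ be the nilpotent Jordan block of size $n$. Apply Lemma \ref{lem:code} with
\[
T_n=J_n,\qquad B_n=\begin{pmatrix}J_n&I\\-J_n^2&-J_n\end{pmatrix},\qquad\text{so that }B_n^2=0.
\]
If $a\notin S$, only finitely many sizes of $J_n$ occur, so $A(a)$ is nilpotent and $r=\ress=0$. If $a\in S$, all sizes occur. The vectors $x_n=n^{-1/2}(1,\dots,1)$, each placed in a copy of $J_n$, are orthonormal and satisfy $(A(a)-1)x_n\to0$. Hence $1\in\Sp(A(a)+K)$ for all compact $K$, and $r\ge\ress\ge1$. Both problems are therefore $(s+1)$-hard.

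For $\Omega_g$ with $s=2$, choose $\theta>0$ with $e^{-2\theta}\ge1-\delta$. Let $S\in\bS_2$, and apply Lemma \ref{lem:code} with $S_n=S$ and
\[
B_n=X\begin{pmatrix}1&0\\0&0\end{pmatrix}X^{-1},\qquad X=\begin{pmatrix}\cosh\theta&\sinh\theta\\\sinh\theta&\cosh\theta\end{pmatrix},\qquad T_n=\cosh^2\theta .
\]
Then $A(a)$ is similar to a self-adjoint operator by a similarity of condition number at most $e^{2\theta}$, so it lies in $\Omega_g$. Its spectral radius is $\cosh^2\theta>1$ on $S$ and at most $1$ off $S$.

\step4 \emph{Capacity.} Powers of monic polynomials are monic. Gelfand's formula and the spectral mapping theorem therefore give
\[
\capa(A)=\inf_p\ \max_{z\in\Sp(A)}|p(z)|^{1/\deg p},
\]
and rational coefficients suffice. So $\capa(A)<q$ if and only if some such $p$ satisfies
\[
\Sp(A)\subset\{|p|<q^{\deg p}\}=\operatorname{int}\{|p|\le q^{\deg p}\},
\]
which is $\exists_{s+1}$. For (F2) with $\mathbb B=[0,1]$, the capacity is $0$ off $S$. On $S$ it is $1/4$, by the minimax property of Chebyshev polynomials.
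\end{proof}

\section{Proofs Concerning Polynomial Operator Norms}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Write $p(z)=\sum_{j=0}^dp_jz^j$ and fix an integer $L\ge\sum_j|p_j|$.

\step1 \emph{Upper bounds.} For $M\in\mathbb N$, let $\Phi(M)$ be the $\exists_s$ condition that there are $x_0\in\V_1$, $x_1,\dots,x_d\in\V$ and $\eta$ with
\[
\|Ax_{j-1}-x_j\|<\eta\quad(1\le j\le d),\qquad\Big\|\sum_jp_jx_j\Big\|>q+LdM^d\eta .
\]
If $\|p(A)\|>q$, then $\Phi(M)$ holds for every $M$: take $\|p(A)x_0\|>q$, then $\eta$ small, and then $x_j$ close to $A^jx_0$. Conversely, if $\Phi(M)$ holds and $\|A\|\le M$, then $\|A^jx_0-x_j\|\le jM^{j-1}\eta$ by induction, so $\|p(A)\|>q$. It remains to choose $M$.
\begin{itemize}
\item If $s=2$, use $\exists M\,[\|A\|\le M\text{ and }\Phi(M)]$, which is $\exists_2$.
\item If $s=1$ and a bound $M$ is supplied, use $\Phi(M)$ to get a $\Sigma_1^A$ tower. If none is supplied, run the $n$th algorithm of that tower with the least $M_n\in\mathbb N$ such that $M_n^2\ge b_n(A)$. By \eqref{eq:b}, $M_n$ is eventually a constant valid bound, so the problem lies in $\Delta_2^A$.
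\item If $s=1$ and $A\in\Omega_g$, which covers $\Om D$ and $\Om N$ with $g(x)=x$, compute $R$ such that $|p(z)|>q$ for $|z|\ge R$. If $\|p(A)\|\le q$, then $r(A)<R$, so $\gamma\ge g(1)$ on $|z|=R+1$. Cauchy's formula then gives $\|A\|\le(R+1)^2/g(1)$. For an integer $M$ at least this large, $\Phi(M)$ is therefore equivalent to $\|p(A)\|>q$.
\end{itemize}
Two cases need no bound. If $s=1$ and $d=2$, searching with Lemma \ref{lem:basic}(a) approximates $Av_i$ and $A^*v_j$ to any prescribed accuracy, and hence also $\langle A^2v_i,v_j\rangle=\langle Av_i,A^*v_j\rangle$. So $\exists i,j\ |\langle p(A)v_i,v_j\rangle|>q$ is $\exists_1$. In case (a), $\|p(A)\|=|c|\,\|A-\alpha\|^d$ by normality, and \eqref{eq:b} applied to $A-\alpha$ gives a $\Sigma_1^A$ tower.

\step2 \emph{Lower bounds.} Choose a real $\lambda$ with $|p(\lambda)|>|p(0)|$. A multiple of (F1) with $s=1$ has spectrum $\{0,\lambda\}$ on $S$ and $\{0\}$ off $S$. So the problem is always $1$-hard, even when a norm bound is supplied.

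Now let $s=2$. If $p$ has distinct zeros $\alpha,\beta$, choose $z\in(0,1)$ with $p(\alpha+(\beta-\alpha)z)\ne0$ and take $A(a)$ from (F1). On the normal family $\alpha+(\beta-\alpha)A(a)$, the norm of $p$ is a positive constant on $S$ and zero off $S$.

Otherwise, we may translate and assume $p(z)=z^d$. It suffices to treat $\Omega_g\subset\Om B$. We use Crabb's weighted shift \cite{Crabb}, a square-zero dilation of it as in \cite{Ando}, and Luecke's device of adding a normal summand \cite{Lue}. On an orthonormal basis $u_1,u_1',\dots,u_d,u_d'$, define $Bu_j=2u_j'$ and $Bu_j'=0$. Then $B^2=0$ and $W(B)$ is the closed unit disc. The compression $T$ of $B$ to the orthonormal vectors
\[
u_1,\quad\frac{u_1'+u_2}{\sqrt2},\quad\dots,\quad\frac{u_{d-1}'+u_d}{\sqrt2},\quad u_d'
\]
is the shift with weights $\sqrt2,1,\dots,1,\sqrt2$, so $\|T^d\|=2$. Write $B$ in an orthonormal basis beginning with these vectors, and apply Lemma \ref{lem:code} with $S_n=S$, $T_n=T$ and $B_n=B$. Add a fixed diagonal summand whose spectrum is the closed unit disc. The resulting operator has that disc as its spectrum and as its closed numerical range. Hence $\gamma(z)\ge|z|-1$, and the operator lies in $\Omega_g$. Its $d$th power has norm $2$ on $S$ and $1$ off $S$.

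\step3 \emph{The negative statement in (b).} Suppose that $\{\Gamma_n\}$ is a $\Sigma_1^G$ tower. Let $H=(2^{-ij})_{i,j\ge1}$, a compact self-adjoint contraction. Let $A=\lambda+H$, with $\lambda$ real and so large that $p$ has no zeros in $[\lambda-1,\lambda+1]$. By compactness, $A$ has dispersion data for every $f$. Since $p(A)\ne0$, some $\Gamma_n(A)$ is positive. Choose $N$ such that this run reads only the $N\times N$ corners of $A$, $A^*A$ and $AA^*$, and only those $c_m$ with $f(m)\le N$.

On $\operatorname{ran}P_N$, put $X=P_NAP_N$ and $E=(P_NA(I-P_N)AP_N)^{1/2}$. The matrix $E$ is invertible, because $(2^{-ij})_{N<i\le2N,\,j\le N}$ is a Vandermonde matrix with rescaled columns. Let $p_*$ be a monic cubic factor of $p$, and divide:
\[
p_*(z)=(z-X)(z^2+Q_1z+Q_0)+Q .
\]
Here $Q_0$, $Q_1$ and $Q=p_*(X)$ are polynomials in $X$, and $Q$ is invertible. Over the commutative ring $\mathbb C[X]$, the matrix
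\[
Y=\begin{pmatrix}X&0&I\\I&-Q_1&Q_0Q^{-1}\\0&-Q&0\end{pmatrix}
\]
has characteristic polynomial $p_*$. So $p(Y)=0$ by the Cayley--Hamilton theorem. With $D=\operatorname{diag}(I,E,E^{-1})$ and a zero $\alpha$ of $p$, let $A'=DYD^{-1}\oplus\alpha I$. Then $p(A')=0$.

The first block row of $DYD^{-1}$ is $(X,0,E)$, and its first block column has entries $X,E,0$. So the $N\times N$ corners of $A'$, $A'^*A'$ and $A'A'^*$ are $X$, $X^2+E^2$ and $X^2+E^2$, exactly as for $A$. For $f(m)\le N$, these corners determine the norms that $c_m$ must bound. Hence the $c_m$ that were read are valid for $A'$, and they extend to dispersion data vanishing for $m\ge3N$. Therefore $\Gamma_n(A')=\Gamma_n(A)>0=\|p(A')\|$, contradicting convergence from below.
\end{proof}

\section{Proofs Concerning Essential Numerical Ranges and Spectral Pollution}

\begin{proof}[Proof of Theorem \ref{thm:poll}]
\step1 \emph{The set $W_e(A)$.} Let $W_n$ be the closure of $\{\langle Ax,x\rangle:x\in\V_1,\ P_nx=0\}$. This is the closed numerical range of the compression of $A$ to $\ker P_n$, so it is compact and convex. We verify the known identity $W_e(A)=\bigcap_nW_n$ (cf.\ \cite{FSW}). A point of the intersection is a limit of $\langle Ax_n,x_n\rangle$ along a weakly null sequence of unit vectors, and this limit is unchanged by compact perturbations. Conversely, for $\mu\in W_n$, the operator $\mu P_n+(I-P_n)A(I-P_n)$ is a finite rank perturbation of $A$ with numerical range inside $W_n$.

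Let $\Gamma_{n_2,n_1}(A)$ consist of the values $\langle Ax,x\rangle$ for the first $n_1$ vectors of $\V_1\cap\ker P_{n_2}$. These sets converge to $W_{n_2}$, which decreases to $W_e(A)$. This is a $\Pi_2^A$ tower.

A tower of height one for $W_e(A)$ would give one for $\max\{|z|:z\in W_e(A)\}$. That problem is $2$-hard by (F0), on which it equals $\mathbf 1_S$.

\step2 \emph{Upper bound for pollution.} We claim that the answer is ``Yes'' if and only if
\begin{gather*}
\exists t\ \ \forall n\ \ \exists m\ \ \exists\text{ rational }z\in U_m\ \ \exists x\in\V_1\cap\ker P_n:\\
|\langle Ax,x\rangle-z|<1/n\quad\text{and}\quad\min\{\|(A-z)v_j\|,\|(A-z)^*v_j\|\}>t\ \text{ for all }j\le n .
\end{gather*}
This is $\exists_3$ by Lemma \ref{lem:basic}(a), whatever the value of $s$. If $\lambda\in\overline U\cap W_e(A)$ and $\gamma(\lambda;A)>t$, take $z\in U$ and $\langle Ax,x\rangle$ close to $\lambda$. Conversely, the witnesses $z$ form a bounded sequence. Any limit point $\lambda$ lies in $\overline U$ and in every $W_n$, and $\gamma(\lambda;A)\ge t$ by \eqref{eq:gamma}.

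\step3 \emph{Lower bound for pollution.} Let $S=\bigcup_mS^m$ with $S^m\in\bP_2$, and let $\pi_m$ be the family (F0) for $S^m$. Choose $c\in U$ and $\kappa>0$ with $c+[0,\kappa]\subset U$, and put
\[
A(a)=c+\kappa\bigoplus_m2^{-m}\pi_m(a).
\]
This diagonal operator has countable spectrum. If $a\notin S$, then $A(a)-c$ is compact, so $W_e=\{c\}$ lies in the spectrum. If $a\in S^m$, then $c$ and $c+2^{-m}\kappa$ are eigenvalues of infinite multiplicity, so $W_e\cap U$ contains the uncountable segment joining them. The answer is thus ``Yes'' exactly on $S$, and the problem is $3$-hard.
\end{proof}

\section{Proofs Concerning Lebesgue Measure}

A \emph{box} is a closed rational interval if $\F=\mathbb R$, and a closed rational square if $\F=\mathbb C$.

\begin{proof}[Proof of Theorem \ref{thm:leb}]
\step1 \emph{The spectrum.} By compactness, $\Leb(\Sp(A))<q$ if and only if there are finitely many boxes, of total measure less than $q$, whose union contains $\Sp(A)$ in its interior. This is $\exists_{s+1}$. The spectrum is null when this holds for all $q$, which is $\forall_{s+2}$.

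For the lower bounds, take $\mathbb B=[0,1]$ if $\F=\mathbb R$ and the disc otherwise, so that thin sets are null. Then (F2) shows that the measure is $(s+1)$-hard, and (F3) shows that its vanishing is $(s+2)$-hard.

\step2 \emph{The pseudospectrum.} The open set $G=\{z\in\F:\gamma(z;A)<\epsilon\}$ has measure greater than $q$ if and only if there are finitely many boxes with disjoint interiors and total measure greater than $q$, each satisfying
\[
\gamma(\text{centre};A)<\epsilon-\text{side length}.
\]
Indeed, such boxes lie in $G$ because $\gamma$ is $1$-Lipschitz. Conversely, take a compact subset of $G$ of measure greater than $q$, and use the boxes of a sufficiently fine grid that meet it. This condition is $\exists_s$.

For the lower bound, take (F1) with $z=1/2$. The operator $4\epsilon(1\oplus A(a))$ has spectrum $\{0,2\epsilon,4\epsilon\}$ on $S$ and $\{0,4\epsilon\}$ off $S$. Accordingly, $G$ consists of three or two disjoint balls of radius $\epsilon$, so the problem is $s$-hard.
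\end{proof}

\section{Proofs Concerning Fractal Dimensions}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
\step1 \emph{Box-counting dimension.} Let $N_n$ count the integers $j$ with $\gamma(j/n;A)<1/n$, that is, those for which $((j-1)/n,(j+1)/n)$ meets $\Sp(A)$. Let $\nu_n$ be the least number of closed intervals of length $1/n$ that cover $\Sp(A)$. Then $\nu_n\le2N_n\le6\nu_n$, so the upper box-counting dimension is $\limsup_n\log N_n/\log n$. It is less than $q$ if and only if
\[
\exists t<q\ \ \exists n_0\ \ \forall n\ge n_0:\quad N_n\le n^t .
\]
The condition $N_n>n^t$ is $\exists_s$, since it is witnessed by a finite set of integers $j$. So the display is $\exists_{s+1}$.

For (F2) with $\mathbb B=[0,1]$, the box-counting dimension exists and equals $\mathbf 1_S$. The problem is therefore $(s+1)$-hard.

\step2 \emph{Hausdorff dimension.} For $t>0$, a set has zero Hausdorff measure $\mathcal H^t$ exactly when it has covers $\{I_j\}$ with $\sum_j(\operatorname{diam}I_j)^t$ arbitrarily small. No separate bound on the diameters is needed, as they are then small automatically. By compactness, $\mathcal H^t(\Sp(A))=0$ if and only if
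\[
\forall\eta\ \ \exists\text{ boxes }I_1,\dots,I_l:\quad\sum_j|I_j|^t<\eta\quad\text{and}\quad\Sp(A)\subset\operatorname{int}\bigcup_jI_j .
\]
For rational $t$ the inequality is $\exists_1$, so this condition is $\forall_{s+2}$. The Hausdorff dimension exceeds $q$ exactly when the condition fails for some rational $t>q$, which is $\exists_{s+2}$.

For (F3) with $\mathbb B=[0,1]$, the spectrum contains an interval on $S$ and is countable off $S$. Its dimension is $\mathbf 1_S$, so the problem is $(s+2)$-hard.
\end{proof}

\end{document}
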